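# On Order Ideals of Syzygies of Infinite Projective Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the order ideal theorem, in every characteristic, to modules over $R=Q/fQ$ that have finite projective dimension over $Q$ but not necessarily over $R$. This includes all finitely generated modules over hypersurface rings. The bounds are optimal for quadratic singularities and for maximal Cohen–Macaulay modules, and the latter bound holds for high syzygies over every complete intersection. We show that the natural common generalization of these bounds is false in positive characteristic. In characteristic zero we prove two forms of it for cones over smooth complete intersections.

---

Let $(R,m,k)$ be a local ring, $M$ a finitely generated $R$-module, and $S_i=S_i(M)$ the $i$-th syzygy in a minimal free resolution of $M$. The order ideal of $\beta\in S_i$ is
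$$\mathcal O(\beta)=\{\lambda(\beta)\mid \lambda\in \operatorname{Hom}_R(S_i,R)\}.$$
The order ideal conjecture says that if $\operatorname{pd}_RM<\infty$, then $\operatorname{grade}\mathcal O(\beta)\ge i$ for every minimal generator $\beta$ of $S_i$.

Evans and Griffith proved this for rings containing a field ([E-G1], [E-G2]). Dutta's main theorem [D1, Theorem 2.11] covers several cases in mixed characteristic; see also [G-S]. The conjecture is now known in full, since the argument of [Br-H, Theorem 9.5.2] needs only big Cohen–Macaulay modules, which André has constructed in mixed characteristic [A1].

Our purpose is to go beyond finite projective dimension. Some hypothesis must take its place: over $k[[x,y]]/(xy)$, the generators of all positive syzygies of $R/xR$ have order ideals of grade zero. We use the following measures of the singularity.

* $s(R)$ is the least value of $\operatorname{depth}R_q$ over the primes $q$ with $R_q$ not regular. For a Cohen–Macaulay ring it is the codimension of the singular locus.
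* For a module $E$, $s(R,E)$ is the least value of $\operatorname{depth}R_q$ over the primes with $R_q$ not regular or $E_q$ not free.
* Let $(Q,\mathfrak n,k)$ be local and $f\in\mathfrak n^2$. Then $\sigma(f)$ is the least $t\ge 0$ such that, for some field extension $K/k$, the class of $f$ in $(\mathfrak n^2/\mathfrak n^3)\otimes_kK$ is a sum of $t$ products of elements of $(\mathfrak n/\mathfrak n^2)\otimes_kK$. For $f\in\mathfrak n\setminus\mathfrak n^2$ we put $\sigma(f)=\infty$.

The last invariant is a form of the strength of [An-H]. If $Q$ is regular and the quadratic part of $f\in\mathfrak n^2$ has rank $r$, then $\sigma(f)=\lceil r/2\rceil$. We write $\operatorname{codepth}Q=\operatorname{edim}Q-\operatorname{depth}Q$.

**Theorem 2.3.** *Let $Q$ be a local ring of any characteristic and let $R=Q/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence. Let $M$ be a finitely generated $R$-module with $\operatorname{pd}_QM<\infty$, and let $\beta$ be a minimal generator of its $i$-th syzygy $S_i$ over $R$, $i>0$.*

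*a) If $c=1$ and $f=f_1$, then*
$$\operatorname{grade}\mathcal O(\beta)\ \ge\ \min\{\,i,\ \sigma(f)-1-\operatorname{codepth}Q\,\}.$$

*b) If $c=1$, then*
$$\operatorname{grade}\mathcal O(\beta)\ \ge\ \left\lfloor \frac{s(R,S_i)}{1+\operatorname{pd}_QS_i}\right\rfloor .$$
*In particular, $\operatorname{grade}\mathcal O(\beta)\ge\lfloor s(R)/2\rfloor$ whenever $i\ge\operatorname{depth}R-\operatorname{depth}M$.*

*c) For arbitrary $c$ there is an $i_0$, depending only on $M$, such that $\operatorname{grade}\mathcal O(\beta)\ge\lfloor s(R)/2\rfloor$ whenever $i\ge i_0$.*

For an arbitrary local ring $R$, take $Q=R[[t]]$ and $f=t$ in a). This gives the order ideal conjecture, and hence [D1, Theorem 2.11]. The new content of a) is the case $f\in\mathfrak n^2$. When $Q$ is regular, the theorem places no condition on $M$. It then yields a syzygy theorem for arbitrary modules over double points (Corollary 2.4). The bound in a) and the bound $\lfloor s(R)/2\rfloor$ are attained in every dimension and characteristic (Proposition 2.5).

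These results suggest that every module over a complete intersection might satisfy
$$\operatorname{grade}\mathcal O(\beta)\ \ge\ \min\{i,\lfloor s(R)/2\rfloor\}.\tag{$*$}$$
For $i=2$ this amounts to Grothendieck's theorem that a complete intersection which is regular in codimension three is factorial. We disprove $(*)$ for $i=3$.

**Theorem 3.1.** *Let $k$ be algebraically closed of characteristic $p>0$, and let $R$ be the local ring at the origin of the hypersurface $x_1^{p+1}+\dots+x_{d+1}^{p+1}=0$. For $2\le h\le d/2$ there are a module $M$ and a minimal generator $\beta$ of $S_{2h-1}(M)$ with $\operatorname{grade}\mathcal O(\beta)\le h$.*

Here $s(R)=d$, so $(*)$ fails for every $d\ge6$. For $p=2$ it fails already in multiplicity three. In characteristic zero we obtain the following.

**Theorem 3.2.** *Let $R=k[x_1,\dots,x_N]/(f_1,\dots,f_c)$, $c\ge1$, be the homogeneous coordinate ring of a smooth complete intersection over an algebraically closed field of characteristic zero. Suppose $d=\dim R\ge2$ and $2\le\deg f_l\le e$ for all $l$, and put $\iota=N-\sum\deg f_l$. If $M$ is any finitely generated graded module and $\beta$ is a homogeneous minimal generator of $S_i$, $i>0$, then*
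$$\operatorname{grade}\mathcal O(\beta)\ge\min\{\lceil i/2\rceil,\lfloor d/2\rfloor\}\qquad\text{and}\qquad \operatorname{grade}\mathcal O(\beta)\ge\min\{i,\lceil\iota/e\rceil\}.$$

Part a) of Theorem 2.3 develops the big Cohen–Macaulay argument of Evans and Griffith. Parts b) and c) rest on Theorem 1.3, whose proof is a derived version of the exterior power argument of Eisenbud and Evans [E-E]. For equicharacteristic hypersurfaces and $\operatorname{pd}_QS_i=1$, their generalized principal ideal theorem could be used in its place. Bruns [Br] used that theorem to bound the ranks of maximal Cohen–Macaulay modules over hypersurfaces. For modules of infinite projective dimension, Dutta [D2, 3.2] treated the entries of those generators which span a free summand of $S_i$.

Local rings are noetherian. The unit ideal has infinite grade, and the minimum of the empty set is $\infty$. Lower indices on complexes are homological and upper indices are cohomological. We use three known facts.

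**(F1)** For a local homomorphism $A'\to A$ of complete local domains there is a compatible homomorphism $B'\to B$ of big Cohen–Macaulay algebras [A2]. The completion of a big Cohen–Macaulay algebra is balanced [Br-H, 8.5.3]. If $B$ is balanced, an ideal of $A$ of height $l$ contains a $B$-regular sequence of length $l$.

**(F2)** For primes $P\subset q$ of $R$, one has $\operatorname{depth}R_q\le\operatorname{depth}R_P+\operatorname{height}(q/P)$.

**(F3)** Over a Gorenstein local ring, $E$ is the direct sum of some $S_i(M)$ and a free module if and only if $\operatorname{depth}E_q\ge\min\{i,\operatorname{height}q\}$ for all primes $q$ [E-G3, Theorem 3.8]. We then call $E$ an $i$-th syzygy.

## Section 1

The first lemma is known; see Schwede [Sch] for a general form and Heitmann and Ma [H-M] for the method. We prove the case that we need.

**1.1 Lemma.** *Let $(A,m)$ be a complete local domain and let $Y\to\operatorname{Spec}A$ be the blow-up of a nonzero ideal $I$. There is a balanced big Cohen–Macaulay $A$-algebra $B$ such that $A\to B$ factors through $\mathbf R\Gamma(Y,\mathcal O_Y)$ in the derived category of $A$.*

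*Proof.* We may assume that $I$ is proper. Put $n=\dim A$, $\mathcal R=A[It]$ and $\mathfrak N=m+\mathcal R_+$. The $\mathfrak N$-adic completion $\widehat{\mathcal R}=\prod_jI^jt^j$ is a domain of dimension $n+1$. Apply (F1) to $\widehat{\mathcal R}\to A$ to obtain $B'\to B$, and replace $B$ by its completion.

There is a triangle $\Phi\to A\to\mathbf R\Gamma(Y,\mathcal O_Y)$, where $\Phi=\mathbf R\Gamma_{\mathcal R_+}(\mathcal R)_0$. Since the blow-up is birational, $\dim H^j(\Phi)\le n-j$. Thus $\mathbf R\Gamma_m\Phi=\mathbf R\Gamma_{\mathfrak N}(\mathcal R)_0$ has no cohomology above degree $n$.

The composite $\mathbf R\Gamma_m\Phi\to A\to B$ factors through $\mathbf R\Gamma_{\mathfrak N}(B')$, which is concentrated in degree $n+1$. It is therefore zero. Since $B$ is complete, $\operatorname{Hom}(\Phi,B)=\operatorname{Hom}(\mathbf R\Gamma_m\Phi,B)$. Hence $\Phi\to B$ is zero, which gives the factorization. ∎

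**1.2 Lemma.** *Let $P$ be a prime of a local ring $(R,m,k)$ and put $A=R/P$. Let $\pi:Y\to\operatorname{Spec}A$ be the blow-up of a nonzero ideal, and let $U_0\subset\operatorname{Spec}A$ be open. Let $C$ be a complex of finite free $A$-modules in homological degrees $0,\dots,l$. Suppose that $\gamma\in C_0$ is nonzero in $H_0(C)\otimes k$ but zero in the hypercohomology group $H^0(\pi^{-1}U_0,C\otimes\mathcal O_Y)$. Then some prime $q\supset P$ outside $U_0$ satisfies*
$$\operatorname{depth}R_q\le\operatorname{depth}R_P+l.$$

*Proof.* Let $P'$ be a minimal prime of $P\widehat R$. Then $\operatorname{depth}\widehat R_{P'}=\operatorname{depth}R_P$, and depth does not increase when a prime of $\widehat R$ is contracted to $R$. Also $A\subset\widehat R/P'$, and the blow-up of the extended ideal maps to $Y$. We may therefore assume that $R$ is complete.

Take $B$ as in Lemma 1.1, and let $\mathfrak a\subset A$ define the complement of $U_0$. By the factorization, $\gamma\otimes1$ vanishes in $H^0(U_0,C\otimes B)$. Its class in $H_0(C\otimes B)$ thus comes from $H^0_{\mathfrak a}(C\otimes B)$. This class is nonzero, because $B\ne mB$.

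The group $H^0_{\mathfrak a}(C\otimes B)$ is filtered by subquotients of the modules $C_j\otimes H^j_{\mathfrak a}(B)$, $0\le j\le l$. By (F1), $\mathfrak a$ must be a proper ideal of height at most $l$. Now apply (F2). ∎

We shall use the derived symmetric powers $\mathbf L\mathrm{Sym}^r$ of Dold–Puppe and Illusie ([D-P]; [I, I.4.2.2 and I.4.3.2.1]). On a scheme, these are functors on the derived category of complexes in nonnegative homological degrees. They commute with derived pullback and have the following properties.

1. If $F$ is a complex of finite free modules in degrees $0,\dots,\rho$ over a local ring, then $\mathbf L\mathrm{Sym}^rF$ is represented by such a complex in degrees $0,\dots,r\rho$. Its term of degree zero is $\mathrm{Sym}^rF_0$, and its $H_0$ is $\mathrm{Sym}^rH_0(F)$.
2. For a vector bundle $\mathcal N$, one has $\mathbf L\mathrm{Sym}^r(\mathcal N[1])\simeq(\bigwedge^r\mathcal N)[r]$.

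**1.3 Theorem.** *Let $(Q,\mathfrak n,k)$ be local, let $f\in\mathfrak n$ be a non-zero-divisor, and put $R=Q/fQ$. Let $P$ be a prime of $R$ such that $R_P$ is regular of dimension $h$, and let $\widetilde P$ be its preimage in $Q$. Let $F$ be a complex of finite free $Q$-modules in degrees $0,\dots,\rho$, and let $e\in F_0$ be nonzero in $H_0(F)\otimes k$.*

*Suppose that $e\otimes f$ vanishes in $H^0(U,F\otimes_Q\widetilde P)$ for an open set $U\subset\operatorname{Spec}Q$. Then there is a prime $q\supset P$ of $R$ with*
$$\operatorname{depth}R_q\le h+(h+1)\rho$$
*such that either $q\notin U$ or $R_q$ is not regular.*

*Proof.* Put $A=R/P$ and $r=h+1$. The ring $Q_{\widetilde P}$ is regular of dimension $r$, so the $A$-module $V=\widetilde P/\widetilde P^2$ has rank $r$. Let $\pi:Y\to\operatorname{Spec}A$ be the blow-up of the $r$-th Fitting ideal of $V$. Then $\mathcal V=\pi^*V/\text{torsion}$ is a vector bundle of rank $r$ [R-G, 5.4]. Let $z$ be the section of $\mathcal V$ defined by $f$.

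**Claim.** *If $y\in Y$ lies over $q$ and $R_q$ is regular, then $z$ does not vanish at $y$.*

*Proof of the claim.* Choose an injective local homomorphism $\mathcal O_{Y,y}\to D$, where $D$ is a field or a complete discrete valuation ring. By [A-F-H, 1.1], the map $Q_q\to D$ factors as
$$Q_q\to Q'\twoheadrightarrow D,$$
where the first map is flat and local with regular closed fibre.

Both $Q_q$ and $R_q$ are regular, so $Q'$ and $Q'/fQ'$ are regular. Thus $f$ is a regular parameter of $Q'$. The kernel $J$ of $Q'\to D$ is generated by part of a regular system of parameters, and it contains $\widetilde PQ'$. Hence $f$ is part of a basis of the free $D$-module $J/J^2$.

We obtain a map $V\to J/J^2\to D$ sending $f$ to $1$. Since $D$ is torsion-free over $\mathcal O_{Y,y}$, it induces an $\mathcal O_{Y,y}$-linear map $\mathcal V_y\to D$ sending $z$ to $1$. Therefore $z\notin m_y\mathcal V_y$. This proves the claim.

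Let $U_0$ be obtained from $U\cap\operatorname{Spec}A$ by removing the image of the zero locus of $z$. It is open because $\pi$ is proper. By the claim, a prime $q\supset P$ outside $U_0$ either lies outside $U$ or has $R_q$ singular. On $W=\pi^{-1}U_0$ we have an exact sequence
$$0\to\mathcal O_W\xrightarrow{\,z\,}\mathcal V\to\mathcal G\to0,\tag{1}$$
where $\mathcal G$ is a vector bundle of rank $r-1$.

Put $\mathcal F=F\otimes_Q\mathcal O_W$. By hypothesis, $e\otimes z=0$ in $H^0(W,\mathcal F\otimes\mathcal V)$. Tensoring (1) with $\mathcal F$ shows that $e\in H^0(W,\mathcal F)$ comes from
$$H^{-1}(W,\mathcal F\otimes\mathcal G)=\operatorname{Hom}(\mathcal G^*[1],\mathcal F).$$
In other words, $e$ factors in the derived category as $\mathcal O_W\to\mathcal G^*[1]\to\mathcal F$. Applying $\mathbf L\mathrm{Sym}^r$, we find that $e^r$ factors as
$$\mathcal O_W\to(\textstyle\bigwedge^r\mathcal G^*)[r]\to\mathbf L\mathrm{Sym}^r\mathcal F .$$
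The middle term is zero, so $e^r$ vanishes on $W$.

On the other hand, $e^r$ is nonzero in $\mathrm{Sym}^r(H_0(F)\otimes k)$. Lemma 1.2, applied to $C=(\mathbf L\mathrm{Sym}^rF)\otimes_QA$ with $\gamma=e^r$ and $l=r\rho$, gives the required prime. ∎

## Section 2

We first recall the vanishing statement behind the argument of Evans and Griffith. It goes back to Foxby; compare [D1, 2.9].

**2.1 Lemma.** *Let $Q$ be a complete local ring, $\widetilde P$ a prime of $Q$, and $B$ a balanced big Cohen–Macaulay $Q/\widetilde P$-algebra. If $M$ is finitely generated and $\operatorname{pd}_QM<\infty$, then $\operatorname{Tor}^Q_j(M,B)=0$ for $j>\operatorname{depth}Q_{\widetilde P}$.*

*Proof.* Put $t=\operatorname{depth}Q_{\widetilde P}$. Let $F$ be a finite free resolution of $M$, and let $I_j$ be the ideal of minors of the expected rank of its $j$-th differential. Then $\operatorname{grade}I_j\ge j$. By (F2), the image of $I_j$ in $Q/\widetilde P$ is the unit ideal or has height at least $j-t$. Its grade on $B$ is therefore at least $j-t$. The acyclicity criterion [Br-H, 9.1.6], applied to $F_{\ge t}\otimes B$, gives the result. ∎

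**2.2 Lemma.** *Let $(Q,\mathfrak n,k)$ be complete, let $f\in\mathfrak n$ be a non-zero-divisor, and put $R=Q/fQ$. Let $M$ be a finitely generated $R$-module with $\operatorname{pd}_QM<\infty$, and let $\beta$ be a minimal generator of $S_i$. Suppose that $\mathcal O(\beta)\subset P$ for a prime $P$ with $\operatorname{depth}R_P<i$. Then*
$$f\otimes1=0\quad\text{in}\quad\mathfrak n\otimes_QB$$
*for every balanced big Cohen–Macaulay $R/P$-algebra $B$.*

*Proof.* Let $G$ be the minimal resolution of $M$ over $R$. Since $\operatorname{pd}_QG_l\le1$, the sequences $0\to S_{l+1}\to G_l\to S_l\to0$ give surjections
$$\operatorname{Tor}^Q_{i+1}(M,B)\twoheadrightarrow\operatorname{Tor}^Q_i(S_1,B)\twoheadrightarrow\cdots\twoheadrightarrow\operatorname{Tor}^Q_2(S_{i-1},B).$$
The first module is zero by Lemma 2.1, as $\operatorname{depth}Q_{\widetilde P}=\operatorname{depth}R_P+1\le i$. Therefore $\operatorname{Tor}^Q_1(S_i,B)\to\operatorname{Tor}^Q_1(G_{i-1},B)$ is injective.

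The composite $R\xrightarrow{\beta}S_i\to G_{i-1}$ has entries in $P$, so it induces zero on $\operatorname{Tor}^Q_1(-,B)$. Hence $\beta:R\to S_i$ does too.

Since $\beta$ is a minimal generator, the surjection $R\to k$ factors through $\beta$. Thus $\operatorname{Tor}^Q_1(R,B)\to\operatorname{Tor}^Q_1(k,B)$ is zero. The source is $fQ\otimes_QB$, the target is a submodule of $\mathfrak n\otimes_QB$, and the map is induced by the inclusion $fQ\subset\mathfrak n$. ∎

We can now prove the main theorem.

**2.3 Theorem.** *Let $R=Q/(f_1,\dots,f_c)$, where $(Q,\mathfrak n,k)$ is local and $f_1,\dots,f_c$ is a regular sequence. Let $M$ be a finitely generated $R$-module with $\operatorname{pd}_QM<\infty$. Let $\beta$ be a minimal generator of $S_i$, $i>0$, and put $h=\operatorname{grade}\mathcal O(\beta)$.*

*a) If $c=1$ and $f=f_1$, then $h\ge\min\{i,\sigma(f)-1-\operatorname{codepth}Q\}$.*

*b) If $c=1$, then $h\ge\lfloor s(R,S_i)/(1+\operatorname{pd}_QS_i)\rfloor$. In particular, $h\ge\lfloor s(R)/2\rfloor$ for $i\ge\operatorname{depth}R-\operatorname{depth}M$.*

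*c) There is an $i_0$, depending only on $M$, such that $h\ge\lfloor s(R)/2\rfloor$ for $i\ge i_0$.*

*Proof.* We may assume that $\mathcal O(\beta)$ is proper. For a) we also pass to the completion of $Q$, which changes none of the numbers involved. Choose a prime $P\supset\mathcal O(\beta)$ with $\operatorname{depth}R_P=h$, and let $\widetilde P$ be its preimage in $Q$.

a) Suppose $h<i$, and let $B$ be a balanced big Cohen–Macaulay $R/P$-algebra. By Lemma 2.2, $f\otimes1=0$ in $\mathfrak n\otimes B$. Mapping to $(\mathfrak n/\mathfrak n^2)\otimes_kB/\mathfrak nB$ shows that $f\in\mathfrak n^2$.

Let $x$ be a column vector of $N=\operatorname{edim}Q$ generators of $\mathfrak n$, and write $f=x^TCx$ for a square matrix $C$ over $Q$. Every relation on $x$ has entries in $\mathfrak n$. The module of relations is therefore generated by vectors $D_lx$, where the $D_l$ are square matrices with $x^TD_lx=0$. Thus
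$$\mathfrak n\otimes B=B^N\Big/\sum_lB\,D_lx,$$
and $f\otimes1$ is the class of $Cx$. It follows that there are $b_l\in B$ with
$$Hx=0\ \text{ in }B^N,\qquad H=C-\sum_l b_lD_l.\tag{2}$$

Choose a maximal ideal $\mathfrak M\supset\mathfrak nB$ of $B$. Put $K=B/\mathfrak M$, and let $t$ be the rank of the image $\overline H$ of $H$ over $K$. The class of $f$ in $(\mathfrak n^2/\mathfrak n^3)\otimes_kK$ is $x^T\overline Hx$, which is a sum of $t$ products. Hence $\sigma(f)\le t$.

By (2), the proper ideal $\mathfrak nB_{\mathfrak M}$ is generated by $N-t$ elements. It contains a regular sequence of length $\dim R/P$, namely the image of a system of parameters. The depth sensitivity of the Koszul complex gives $\dim R/P\le N-t$. By (F2), $\dim R/P\ge\operatorname{depth}Q-1-h$. Therefore
$$\sigma(f)\le N-\operatorname{depth}Q+1+h,$$
as required.

b) Write $f=f_1$ and $\rho=\operatorname{pd}_QS_i$. If $R_P$ is not regular, then $h\ge s(R,S_i)$ and we are done. So assume that it is regular.

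Let $F$ be the minimal resolution of $S_i$ over $Q$, and let $e\in F_0$ lift $\beta$. Let $U\subset\operatorname{Spec}Q$ be the complement of the closed subset of $\operatorname{Spec}R$ on which $S_i$ is not free over $R$.

Since $f$ is a non-zero-divisor on $\widetilde P$, we have $\operatorname{Tor}^Q_j(R,\widetilde P)=0$ for $j>0$. Hence on $U$ the complex $F\otimes\widetilde P$ is quasi-isomorphic to the sheaf $S_i\otimes_Q\widetilde P$. The vanishing of $e\otimes f$ on $U$ can therefore be checked locally. Locally on $U$ we can write $\beta=\sum g_j\epsilon_j$ with $g_j\in\widetilde P$ and $\epsilon_j\in S_i$, because $\mathcal O(\beta)\subset P$. Then
$$\beta\otimes f=\sum\epsilon_j\otimes g_jf=\sum f\epsilon_j\otimes g_j=0.$$
Theorem 1.3 now gives
$$s(R,S_i)\le h+(h+1)\rho<(h+1)(\rho+1),$$
which is the first assertion.

For the second, note that $\rho\le\max\{1,\operatorname{pd}_QM-i\}$ and $\operatorname{pd}_QM=\operatorname{depth}R+1-\operatorname{depth}M$. Thus $\rho=1$ in the stated range. By the Auslander–Buchsbaum formula, $S_i$ is then free wherever $R$ is regular. Hence $s(R,S_i)=s(R)$.

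c) Lift the minimal resolution $G$ of $M$ to free $Q$-modules $\widetilde G_j$ with maps $\tilde d$, and write $\tilde d^{\,2}=\sum f_lt_l$. By Gulliksen's theorem, $\operatorname{Ext}^*_R(M,k)$ is finitely generated over the polynomial ring on the operators induced by the $t_l$ [Av, §9.1]. Dually, there is an $i_0\ge2$ such that
$$(t_1,\dots,t_c):G_i\otimes k\to(G_{i-2}\otimes k)^c$$
is injective for $i\ge i_0$.

Let $i\ge i_0$, and let $e\in\widetilde G_i$ be a basis element mapping to $\beta$. Then $\tilde de\in\widetilde P\widetilde G_{i-1}$, so
$$\sum_l f_l\,t_l(e)\in\mathfrak n\widetilde P\,\widetilde G_{i-2}.$$
Some coordinate of some $t_l(e)$ is a unit. After a change of generators of $(f_1,\dots,f_c)$, we may therefore assume that $f_1\in\mathfrak n\widetilde P$.

As in b), we may assume that $R_P$ is regular. Apply Theorem 1.3 to the ring $Q_1=Q/(f_2,\dots,f_c)$, the element $f_1$, and $U=\operatorname{Spec}Q_1$. For $F$ take a presentation $Q_1^N\to Q_1$ of $k$, with distinguished element $1$. The hypothesis of that theorem holds because $f_1\in\mathfrak n\widetilde P$. Its conclusion is $s(R)\le2h+1$. ∎

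**2.4 Corollary.** *Let $Q$ be a regular local ring, $R=Q/fQ$, and $1\le i<\sigma(f)$. Then every nonfree $i$-th syzygy over $R$ has rank at least $i$, whether or not its projective dimension is finite.*

*Proof.* Since $\sigma(f)\ge2$, the element $f$ is irreducible and $R$ is a domain. We use the induction of Evans and Griffith, the case $i=1$ being clear. After removing free summands, the module has the form $E=S_i(M)$.

Let $\beta$ be a minimal generator of $E$. By Theorem 2.3 a), $\beta$ spans a free summand at every prime of height less than $i$. At all other primes $E/R\beta$ has depth at least $i-1$. By (F3), $E/R\beta$ is an $(i-1)$-st syzygy. It is nonfree and has rank one less than $E$. ∎

**2.5 Proposition.** *Let $Q$ be a regular local ring of dimension $N\ge2$, and put $t=\lceil N/2\rceil$. List a regular system of parameters as $u_1,v_1,\dots,u_t,v_t$, with $u_t=v_t$ if $N$ is odd. Let $f=\sum u_lv_l$ and $R=Q/fQ$. Then*
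$$\sigma(f)-1=\lfloor s(R)/2\rfloor=t-1.$$
*For each $i>0$, the least grade of the order ideal of a minimal generator of a module $S_i(M)$ is exactly $\min\{i,t-1\}$.*

*Proof.* The initial form of $f$ defines a smooth quadric. Hence $\sigma(f)=t$, and the blow-up of the maximal ideal of $R$ is regular, so $s(R)=N-1$. Theorem 2.3 a) gives the lower bound.

For the upper bound, note that $\mathcal O(\beta)$ is generated by the entries of $\beta$ whenever $\operatorname{Ext}^i_R(M,R)=0$. If $i<t-1$, the Koszul complex on an $R$-sequence of length $i+1$ therefore provides an order ideal of grade $i$.

Next take $M=Q/(u_1,\dots,u_t)$, a Cohen–Macaulay $R$-module of codimension $t-1$. Its minimal resolution is the Tate complex $R\langle e_1,\dots,e_t,T\rangle$, with $de_l=u_l$ and $dT=\sum v_le_l$ [T]. The element $d(e_1\cdots e_tT^{(j)})$ is a minimal generator of $S_{t+2j}(M)$. Its order ideal is $(u_1,\dots,u_t)R$, which has grade $t-1$. For $j$ large, $S_{t+2j}(M)=S_i(S_{t+2j-i}(M))$. ∎

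## Section 3

We turn to the inequality $(*)$. In the next proof, Step 1 adapts the idea of replacing $p$-th roots by separable equations, as in Singh [Si]. Step 3 is a variant of Dutta's construction in [D2, Theorem 2.1].

**3.1 Theorem.** *Let $k$ be algebraically closed of characteristic $p>0$. Put $f=\sum_{j=1}^{d+1}x_j^{p+1}$ and $R_0=k[x_1,\dots,x_{d+1}]/(f)$, and let $R$ be the local ring of $R_0$ at the origin. For $2\le h\le d/2$ there are a finitely generated $R$-module $M$ and a minimal generator $\beta$ of $S_{2h-1}(M)$ with $\operatorname{grade}\mathcal O(\beta)\le h$.*

*Proof.* Let $\Lambda$ be the exterior algebra over $k$ on $e_1,\dots,e_{d+1}$. Let $\partial$ and $\partial'$ be the Koszul differentials with $\partial e_j=x_j$ and $\partial'e_j=x_j^p$. Put $a=\sum x_j^pe_j$, so that $\partial a=f$. Write $u^{[p]}$ for the result of raising all coordinates of $u$ to the $p$-th power. Then $\partial'(u^{[p]})=(\partial u)^{[p]}$.

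*Step 1. There is a finite $R$-algebra $T$ such that $a=\partial u$ for some $u\in\Lambda^2\otimes T$, and*
$$\dim T\ge d-h,\qquad\dim\operatorname{Coker}(R\to T)\le d-2h.$$

In the polynomial ring, $f^{p-1}=\partial'b$ for some $b$, since $f\in(x_1^p,\dots,x_{d+1}^p)$. Then $a^{[p]}-fb$ is a $\partial'$-cycle, hence a boundary. So there is $v\in\Lambda^2\otimes R_0$ with $\partial'v=a^{[p]}$.

Let $u=\sum_{j<l}u_{jl}e_je_l$ have indeterminate coordinates. Let $L\subset R_0[u]$ be the $k$-span of all $x_\nu$ and all $x_\nu u_{jl}$. For a point $(\mu,y_1,\dots,y_h)$ of the vector space $\Pi=(\Lambda^3\otimes L)\times L^h$, put
$$T'=R_0[u]/(\partial u-a,\ u^{[p]}-v-\partial'\mu),\qquad T_0=T'/(y_1,\dots,y_h).$$
Each $u_{jl}^p$ equals a polynomial of degree at most one in $u$, so these algebras are finite over $R_0$. We shall take $T=T_0\otimes_{R_0}R$ for a general point of $\Pi$.

Let $\xi\ne0$ be a closed point of $\operatorname{Spec}R_0$. Both Koszul complexes are exact at $\xi$. The equation $\partial u=a$ therefore defines an affine space $\mathbb A_\xi$ of dimension $\kappa=\binom d2$. On $\mathbb A_\xi$, the expression $u^{[p]}-v-\partial'\mu$ takes values in the $\kappa$-dimensional space $\ker\partial'=\partial'\Lambda^3$.

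A basis of $\ker\partial\subset\Lambda^2$ gives coordinates $w_1,\dots,w_\kappa$ on $\mathbb A_\xi$, and its image under $(-)^{[p]}$ is a basis of $\ker\partial'$. In these bases the remaining equations of $T'$ have the form
$$w_j^p=\text{a polynomial of degree at most one in }w,\qquad1\le j\le\kappa.$$
Thus $T'\otimes k(\xi)\ne0$. It follows that $T'$ has full support over $R_0$, and $\dim(T'\otimes R)=d$. The $y_l$ lie in every maximal ideal of $T'\otimes R$, so $\dim T\ge d-h$.

If $\xi$ lies in the support of $\operatorname{Coker}(R_0\to T_0)$, then the fibre of $\operatorname{Spec}T_0$ over $\xi$ contains a subscheme $\zeta\subset\mathbb A_\xi$ of length two. The pairs $(\xi,\zeta)$ with $\xi\neq0$ and $\zeta\subset\mathbb A_\xi$ of length two form a variety of dimension $d+2\kappa$.

For each such pair, the restriction $L\to\Gamma(\mathcal O_\zeta)$ is onto. Hence the condition $\zeta\subset\operatorname{Spec}T_0$ defines an affine subspace of $\Pi$ of codimension $2\kappa+2h$. The incidence variety thus has dimension $\dim\Pi+d-2h$, and its general fibre over $\Pi$ has dimension at most $d-2h$. Since $d\ge2h$, adding the origin does not change this bound. This completes Step 1.

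*Step 2. The map $\operatorname{Ext}^d_R(k,R)\to\operatorname{Ext}^d_R(k,T)$ is zero.*

The Tate resolution of $k$ is $\mathbb K=(\Lambda\otimes R)\langle Y\rangle$, with differential $\delta$ extending $\partial$ and $\delta Y=a$. Let $\int$ denote the coefficient of $e_1\cdots e_{d+1}$. Define $\phi:\mathbb K_d\to R$ by
$$\phi(\omega)=\textstyle\int\omega a\quad(\omega\in\Lambda^d),\qquad\phi(\omega Y^{(l)})=0\quad(l>0).$$
It is a cocycle, because $\partial a=0$ in $R$ and $a^2=0$. Under the self-duality of the Koszul complex, its restriction to $\Lambda\otimes R$ corresponds to the nonzero class of $a$ in $H_1(x;R)$. So $\phi$ generates $\operatorname{Ext}^d_R(k,R)\cong k$.

Using divided powers in the exterior algebra, define $\psi:\mathbb K_{d-1}\to T$ by
$$\psi(\omega Y^{(l)})=\textstyle\int\omega u^{(l+1)}.$$
For $\omega\in\Lambda^{d-2l}$, the product $\omega u^{(l+1)}$ has degree $d+2$ and so is zero. Applying $\partial$ gives
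$$(\partial\omega)u^{(l+1)}+(-1)^d\omega a\,u^{(l)}=0.$$
For $l>0$ this says $\psi\delta(\omega Y^{(l)})=0$. For $l=0$ it says $\psi\delta(\omega)=(-1)^{d+1}\phi(\omega)$. Thus $\phi$ becomes a coboundary over $T$.

*Step 3. Construction of $M$ and $\beta$.*

Write $X^\vee=\mathbf R\mathrm{Hom}_R(X,R)$. This is a duality because $R$ is Gorenstein. Let $I=\ker(R\to T)$ and $j=2h-2$. By Step 1, $I$ has a minimal prime $P$ of height at most $h$, and the cokernel of $R/I\hookrightarrow T$ has grade at least $j+2$. Hence
$$D:=\tau^{\le j}\big((R/I)^\vee\big)\simeq\tau^{\le j}(T^\vee).$$
Let $\epsilon:D\to R$ be the natural map, and let $C$ be its cone. The dual of Step 2 says that $T^\vee\to R\to k$ is zero. So $D\to R\to k$ is zero, and $R\to k$ extends to a map $C\to k$.

Represent $C$ by a bounded above complex $C^\bullet$ of finite free modules. It has no cohomology in negative degrees. Put $E=\operatorname{Coker}(C^{-1}\to C^0)$. There are triangles
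$$C\to I^\vee\to\big(\tau^{>j}(R/I)^\vee\big)[1],\qquad C\to E\to C^{\ge1}[1].$$
At a prime $q$, the local cohomology of $I^\vee$ and of $C^{\ge1}[1]$ vanishes in degrees below $\operatorname{height}q$. The local cohomology of $(\tau^{>j}(R/I)^\vee)[1]$ vanishes in degrees below $j$. Consequently
$$\operatorname{depth}E_q\ge\min\{j+1,\operatorname{height}q\}.$$
By (F3), $E=S_{2h-1}(M)\oplus R^b$ for some $M$ and $b$.

Let $\beta_0$ be the image of $1$ under $R\to C\to E$. The map $C^\bullet\to k$ factors through $E$, so $\beta_0\notin mE$. For every $\lambda:E\to R$ we have $\lambda(\beta_0)\epsilon=0$. Since $\operatorname{height}P\le h\le j$, the localization $\epsilon_P$ is the dual of $R_P\to(R/I)_P$. Thus $\lambda(\beta_0)$ annihilates $(R/I)_P$, and so lies in $P$.

In particular, the component of $\beta_0$ in $R^b$ lies in $mR^b$. Its component $\beta$ in $S_{2h-1}(M)$ is therefore a minimal generator, and $\mathcal O(\beta)\subset P$. ∎

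In the graded case in characteristic zero, the Hodge class of a subvariety can take the place of the big Cohen–Macaulay algebra.

**3.2 Theorem.** *Let $k$ be algebraically closed of characteristic zero. Let $R=k[x_1,\dots,x_N]/(f_1,\dots,f_c)$, $c\ge1$, be a standard graded complete intersection of dimension $d\ge2$ with $Z=\operatorname{Proj}R$ smooth. Suppose $2\le\deg f_l\le e$ for all $l$, and put $\iota=N-\sum\deg f_l$. Let $M$ be a finitely generated graded module, and let $\beta$ be a homogeneous minimal generator of $S_i$, $i>0$. Then $h=\operatorname{grade}\mathcal O(\beta)$ satisfies*
$$h\ge\min\{\lceil i/2\rceil,\lfloor d/2\rfloor\}\qquad\text{and}\qquad h\ge\min\{i,\lceil\iota/e\rceil\}.$$

*Proof.* Since $R$ is a domain, $h\ge1$. Since $\iota\le d-1$, the inequality $he<\iota$ implies $2h+2\le d$. So we may assume $2h+2\le d$. We must then prove that $i\le2h$, and that $i\le h$ if $he<\iota$.

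Choose a homogeneous prime $P\supset\mathcal O(\beta)$ of height $h$. A basis element of the resolution mapping to $\beta$ is a cycle modulo $P$. Hence
$$\operatorname{Tor}^R_i(M,R/P)\to\operatorname{Tor}^R_i(M,k)\quad\text{is nonzero}.\tag{3}$$
It suffices to factor $R/P\to k$, in the derived category, through a free complex in degrees $0,\dots,2h$, respectively $0,\dots,h$.

Consider the Tate complex with exterior variables $e_j$ and divided power variables $Y_l$, where
$$e_j\mapsto x_j,\qquad Y_l\mapsto\sum_j\frac{\partial f_l}{\partial x_j}e_j .$$
Let $C$ be the subcomplex spanned by the $e_IY^{(\alpha)}$ with $|I|+|\alpha|\le h$. It lies in homological degrees $0,\dots,2h$, and $H_0(C)=k$. Its terms are sums of modules $R(-b)$ with $b\le he$.

Let $\widetilde C$ be the associated complex of sheaves on $Z\subset\mathbb P=\mathbb P^{N-1}$. For fixed $\alpha$ with $|\alpha|=l$, the Koszul complex truncated at $h-l$ has a single homology sheaf, its top kernel $\Omega^{h-l}_{\mathbb P}|_Z$. These kernels form a subcomplex quasi-isomorphic to $\widetilde C$. Its term in degree $h+l$ is $\Omega^{h-l}_{\mathbb P}|_Z\otimes\Gamma^l\mathcal N^*$, where $\Gamma^l\mathcal N^*$ is the $l$-th divided power of the conormal bundle. This is the resolution of $\Omega_Z^h$ given by the conormal sequence. Hence
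$$\widetilde C\simeq\Omega^h_Z[h].$$

If $C'$ is a finite graded free complex in degrees $0,\dots,2h$, then $\mathbf R\Gamma_mC'$ lies in cohomological degrees at least $d-2h\ge2$. For every graded module $X$, morphisms of degree zero in the derived category therefore satisfy
$$\operatorname{Hom}(X,C')=\operatorname{Hom}_Z(\widetilde X,\widetilde{C'}).\tag{4}$$
In particular, $\operatorname{Hom}_Z(\mathcal O_Z,\widetilde C)=k$.

Let $g:W\to Z$ be given by a resolution of singularities of $\operatorname{Proj}R/P$, and put $n=\dim W=d-1-h$. The map
$$H^n(Z,\Omega^n_Z)\to H^n(W,g^*\Omega^n_Z)$$
is nonzero, since the $n$-th power of the hyperplane class has nonzero image in $H^n(W,\Omega^n_W)$. By Serre duality, the map
$$\operatorname{Hom}(\mathbf Rg_*\mathcal O_W,\widetilde C)\to\operatorname{Hom}(\mathcal O_Z,\widetilde C)=k$$
is nonzero. So the inclusion $\mathcal O_Z\to\widetilde C$ extends to a morphism $\gamma:\mathbf Rg_*\mathcal O_W\to\widetilde C$.

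Compose $\gamma$ with $\widetilde{R/P}\to\mathbf Rg_*\mathcal O_W$ and apply (4). We obtain a factorization $R/P\to C\to k$ of the natural surjection. By (3), $i\le2h$.

Now suppose $he<\iota$. We have $\omega_Z=\mathcal O_Z(-\iota)$, so the group $\operatorname{Hom}(\mathbf Rg_*\mathcal O_W,\mathcal O_Z(-b)[j])$ is dual to
$$H^{d-1-j}\big(W,g^*\mathcal O_Z(b-\iota)\big).$$
For $j>h$ and $b\le he$, this vanishes by the Kawamata–Viehweg theorem. Hence $\gamma$ lifts to the subcomplex $\widetilde C_{\le h}$. By (4), $R/P\to k$ factors through $C_{\le h}$, and (3) gives $i\le h$. ∎

**Remark.** Three questions are left open. We do not know whether $(*)$ holds in characteristic zero, even for graded modules. We do not know whether the denominator in Theorem 2.3 b) is optimal when $\operatorname{pd}_QS_i\ge2$. For $c\ge2$, we do not know whether Theorem 2.3 c) holds for all $i\ge\operatorname{depth}R-\operatorname{depth}M$.
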